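\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\HP}{\mathbb{HP}}\newcommand{\OP}{\mathbb{OP}}\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fa}{\mathfrak a}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\su}{\mathfrak{su}}\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}\newcommand{\spin}{\mathfrak{spin}}

\begin{document}
\title{The tangent bundle as an obstruction to fatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

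A Riemannian submersion with totally geodesic fibers is called \emph{fat} if all planes spanned by a vertical and a horizontal vector have positive curvature. Weinstein introduced this condition in \cite{we} as a first test for positive curvature of the total space. The base of a positively curved submersion is positively curved, so the first bases to examine are the classical examples, among them the projective spaces and the Wallach flag manifolds.

The homogeneous fat bundles were classified by B\'erard-Bergery \cite{bb}; see \cite{bstw} for invariant connections. Without a symmetry assumption, there are classification results over $\Sp^4$ and $\CP^2$ \cite{dr,ch,zi,fz}. For higher dimensional bases the main tool has been the Weinstein invariants, computed by Florit and Ziller in \cite{fz}. These are characteristic numbers of the bundle which cannot vanish, and such conditions usually leave infinitely many candidates.

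Our purpose is to show that fatness also imposes \emph{equations}, which relate the bundle to the tangent bundle of the base, and to use them to classify fat bundles.

Write the bundle as $F=G/H\to M=P/H\to B$, where $P$ is a principal bundle over a closed manifold and $G$ is compact, connected and almost effective on $F$. Fat circle bundles correspond to symplectic forms, so \emph{we always assume $\dim F\ge2$}. Then $\dim B=4n$. Call the bundle \emph{exceptional} if
$$(\fg,\fh)=(\so(2k),\so(2k-1)),\ k\geq 2,\qquad\text{or}\qquad(\fg,\fh)=(\spin(7),\fg_2).$$
Principal bundles, bundles with even dimensional fibers, lens space bundles, and complex or quaternionic sphere bundles with their natural structure groups are not exceptional.

\begin{main}\label{t:class}
Let $F\to M\to B$ be a fat bundle which is not exceptional.
\begin{enumerate}
\item[a)] $B$ is not $\CP^m$ with $m\ge3$, nor one of the flag manifolds $W^{12}=Sp(3)/Sp(1)^3$, $W^{24}=F_4/Spin(8)$.
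\item[b)] If $B=\HP^n$ with $n\geq3$, then $F$ is $\Sp^2$, $\RP^2$ or $\Sp^3/\Gamma$, and $M$ is the pull back of the homogeneous bundle $\Sp^{4n+3}\times_{SU(2)}F$ by a homotopy equivalence of $\HP^n$.
\item[c)] If $B$ is the Cayley plane $\OP^2$, then $F$ is $\Sp^8$ or $\RP^8$, and the bundle has the same Pontrjagin classes as $W^{24}\to\OP^2$.
\end{enumerate}
\end{main}

The metric on the base and the connection are arbitrary. In even dimensions there are no exceptions, and we obtain the following.

\begin{cor}\label{c:even}
Let $M$ be a closed, simply connected, even dimensional manifold of positive curvature, with a Riemannian submersion with totally geodesic fibers of positive dimension onto one of the manifolds in Theorem \ref{t:class}, of dimension divisible by $4$. Then $M$ is homotopy equivalent to $\CP^{2n+1}$, or it is an $\Sp^8$ bundle over $\OP^2$ with the Pontrjagin classes of $W^{24}\to\OP^2$.
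\end{cor}

It is not known whether a nonabelian group of rank at least two can be the group of a fat principal bundle over a closed manifold; see \cite{zi}. Theorem \ref{t:class} excludes this for its bases. We also exclude it for tori, nilmanifolds and flat manifolds of dimension different from $8$.

\begin{cor}\label{c:flat}
If $\dim B\neq8$ and the Euler characteristic and the rational Pontrjagin classes of $B$ vanish, then every fat principal bundle over $B$ has abelian structure group.
\end{cor}

Over complex projective spaces most exceptional bundles can be excluded as well.

\begin{cor}\label{c:cp}
A fat bundle with simply connected fiber over $\CP^m$, $m\ge3$, can only be an exceptional $\Sp^3$ bundle, and only if $m\equiv2$ mod $4$.
\end{cor}

These results follow from an obstruction which holds over any base. For a maximal torus $T\subset G$, let $\pi\colon Y=P/T\to B$ be the flag bundle. A character $\alpha$ of $T$ defines a line bundle $L_\alpha$ over $Y$, whose first Chern class we also denote by $\alpha$.

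\begin{main}\label{t:obs}
Let $G/H\to M\to B^{4n}$ be a fat bundle which is not exceptional. Then there is a character $\alpha$, either zero or a root of $G$, such that $\pi^*TB$ underlies a complex vector bundle $W$ with a nondegenerate skew form $\Lambda^2W\to L_\alpha$. Consequently:
\begin{enumerate}
\item[a)] $\pi^*(TB\otimes\C)$ is divisible by $1+L_\alpha$ in $K(Y)$;
\item[b)] $\pi^*e(TB)=\pm\Phi$ in $H^{4n}(Y,\Q)$, where $\Phi$ is the universal polynomial \eqref{e:phi} in $\alpha^2$ and the Pontrjagin classes of $B$.
\end{enumerate}
\end{main}

Combined with Adams operations, part a) gives an obstruction that depends only on $B$, and it limits the structure group. Part b) is a diophantine equation for the characteristic classes of $P$. Its leading coefficient grows like the Euler numbers, which forces the solutions to be small.

The closest earlier work is the study of almost quaternionic structures on rank one symmetric spaces by Goertsches, Konstantis, Loiudice and Solomadin \cite{gkls}. The idea of factoring the tangent bundle in $K$-theory is taken from there. Here no such structure on $B$ is given and $G$ is arbitrary, so the factorization exists only on the flag bundle.

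The classification is not complete. The exceptional bundles remain open apart from Corollary \ref{c:cp}. So does the base $\HP^2$, since in dimension $8$ the polynomial $\Phi$ does not involve $\alpha$. The question about principal bundles also remains open for general bases.

In Section 1 we find a plane of fat vectors invariant under a maximal torus. In Section 2 we prove Theorem \ref{t:obs} and estimate $\Phi$, and in Section 3 we derive the obstruction in $K$-theory. Section 4 contains the proofs of Theorem \ref{t:class} and the corollaries. In Section 5 we observe that the reduction conjecture of \cite{zi,fz} is false in general.

\section{Preliminaries}

We recall some facts from \cite{we}, \cite{zi} and \cite[Section 1]{fz}. Fix a biinvariant metric on $G$, and let $\Omega$ be the curvature of the connection on $P$. A vector $u\in\fg$ is \emph{fat} if $\Omega_u=\langle\Omega,u\rangle$ is nondegenerate on all horizontal spaces. The set of fat vectors is $Ad_G$--invariant, and $M\to B$ is fat if and only if all nonzero vectors of $\fh^\perp$ are fat. Every fat bundle over a simply connected base, with connected fiber, has the form used above, since the closure of the holonomy group is transitive on the fiber. The Radon--Hurwitz theorem gives
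\begin{equation}\label{e:rh}
\dim F\le3\ \text{ if }\dim B\equiv4\bmod 8,\qquad \dim F\le8\ \text{ if }\dim B=16.
\end{equation}

Two fat directions already determine a geometric structure on the base.

\begin{lemma}\label{l:pencil}
Let $E$ be a real vector bundle, $L$ an oriented Euclidean plane bundle, and $\Omega\colon L\to\Lambda^2E^*$ a bundle map which sends nonzero vectors to nondegenerate forms. Then $E$ underlies a complex vector bundle $W$ with a nondegenerate skew form with values in the complex line bundle $L^*$.
\end{lemma}

\begin{proof}
For an oriented orthonormal basis $u,v$ of a fiber of $L$, define $R$ by $\Omega_v=\Omega_u(R\,\cdot,\cdot)$. It has no real eigenvalues. Let $W\subset E\otimes\C$ be the sum of the generalized eigenspaces for the eigenvalues in the upper half plane. A rotation of the basis changes $R$ by a M\"obius transformation preserving this half plane, so $W$ is a well defined subbundle. Since $E\otimes\C=W\oplus\overline W$, the projection $E\to W$ is a real isomorphism.

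The operator $R$ is self adjoint with respect to $\Omega_u$. Hence $W$ and $\overline W$ are $\Omega_u$--orthogonal, and $\Omega_u$ is nondegenerate on $W$. The same then holds for
$$\Omega_u-i\Omega_v=\Omega_u((1-iR)\,\cdot,\cdot),$$
because the eigenvalues of $1-iR$ on $W$ have positive real part. Finally, $u-iv$ spans a line bundle isomorphic to $L$.
\end{proof}

\subsection{Invariant planes}

By an \emph{invariant plane} we mean a $2$--plane $\Pi\subset\fh^\perp$ which is invariant under some maximal torus $T$ of $G$. Either $\Pi\subset\ft$, and we call it a \emph{Cartan plane} and set $\alpha=0$, or $\Pi$ is the real root space of a pair of roots $\pm\alpha$.

\begin{lemma}\label{l:plane}
If $(\fg,\fh)$ is not exceptional, there is an invariant plane. If there is no Cartan plane, the normal homogeneous metric on $G/H$ has positive curvature.
\end{lemma}

\begin{proof}
Two independent commuting vectors in $\fh^\perp$ span a Cartan plane. If there are no such vectors, the normal homogeneous metric has positive curvature. By the classification of Berger and Wilking \cite{be,wi}, $G/H$ is then covered by a rank one symmetric space with one of its transitive groups, or by one of
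$$Sp(2)/SU(2),\qquad SU(5)/Sp(2)\cdot S^1,\qquad (SU(3)\times SO(3))/U(2).$$

If $\fh$ lies in a proper subalgebra $\mathfrak k$ of maximal rank, then $\mathfrak k^\perp\subset\fh^\perp$ contains a root space. This covers the even dimensional cases, the last two spaces displayed, and $\Sp^{15}=Spin(9)/Spin(7)$. It also covers the unitary and symplectic actions on spheres, other than $\fsp(1)\oplus\fsp(1)=\so(4)$ on $\Sp^3$.

For $Sp(2)/SU(2)$, the highest root has weight $3$ with respect to $\su(2)$, while $\fh$ has weights $0,\pm1$. So its root space lies in $\fh^\perp$. The remaining pairs are the exceptional ones.
\end{proof}

\begin{lemma}\label{l:su2}
Suppose there is no Cartan plane, and some invariant plane lies in an ideal $\fa\cong\su(2)$ of $\fg$. Then $\fg=\fa$ or $\fa\oplus\R$, and $\fg=\fa+\fh$.
\end{lemma}

\begin{proof}
Write $\fg=\fa\oplus\fg'$. Since $\fg'$ commutes with the plane, $\fh^\perp\cap\fg'=0$. Thus $\fh$ projects onto $\fg'$, that is, $\fg=\fa+\fh$. It follows that $\fh\cap\fg'$ is an ideal of $\fg$, so it vanishes by almost effectiveness. Hence $\fh$ embeds in the line of $\fa$ orthogonal to the plane, and $\dim\fg'\le\dim\fh\le1$.
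\end{proof}

If $\Pi$ is a root space, its nonzero elements are conjugate to multiples of the coroot, so the adjoint orbit $\mathfrak o$ of the coroot is fat. By \cite{we}, $P\times_G\mathfrak o$ then has a symplectic form whose class pulls back to a multiple of $\alpha$ on $Y$. This pull back is injective in rational cohomology. Therefore
\begin{equation}\label{e:nonzero}
\alpha^{2n}\neq0\ \text{ in }H^{4n}(Y,\Q)\ \text{ if $\Pi$ is a root space.}
\end{equation}

\section{The tangent bundle of the base}

Define $N_i\in H^{4i}(B,\Q)$ by ${\rm ch}(TB\otimes\C)=4\sum_i N_i/(2i)!$, so that $N_0=n$. Let $E_j=1,1,5,61,1385,\dots$ be the Euler numbers, $1/\cosh z=\sum(-1)^jE_jz^{2j}/(2j)!$. With $x=\alpha/2$, set
$$
s_j=\sum_{i=0}^j(-1)^{j-i}\binom{2j}{2i}E_{j-i}\,N_i\,x^{2j-2i},\qquad
\sum_{j\ge0}c_jz^j=\exp\Big(-\sum_{j\ge1}\frac{s_j}{j}z^j\Big),
$$
and
\begin{equation}\label{e:phi}
\Phi=\sum_{j=0}^nc_j\,x^{2n-2j}.
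\end{equation}

\noindent{\bf Proof of Theorem \ref{t:obs}:}
Let $\Pi$ be an invariant plane. By equivariance, the curvature defines a bundle map $P\times_T\Pi\to\Lambda^2\pi^*T^*B$ over $Y$. Lemma \ref{l:pencil} gives $W$, for a suitable choice of the sign of $\alpha$.

We have $\overline W\cong W^*\cong W\otimes L_\alpha^{-1}$. So $\pi^*(TB\otimes\C)=W(1+L_\alpha^{-1})$, which is a).

The same isomorphism shows that the rational Chern roots of $W$ can be written as $x\pm y_1,\dots,x\pm y_n$. Hence
$$\pi^*{\rm ch}(TB\otimes\C)=4\cosh x\,\sum_i\cosh y_i.$$
This says that $\sum_iy_i^{2j}=s_j$, so $\sum c_jz^j=\prod(1-y_i^2z)$. Thus $\pm\pi^*e(TB)=c_{2n}(W)=\prod(x^2-y_i^2)=\Phi$. \qed

\medskip
Notice that the conclusions hold for the character of \emph{every} invariant plane. From $jc_j=-\sum_{i=1}^js_ic_{j-i}$ one finds
\begin{equation}\label{e:low}
\begin{array}{ll}
n=1:&\Phi=2x^2-N_1,\\[2pt]
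n=2:&\Phi=\frac12(N_1^2-N_2),\\[2pt]
n=3:&\Phi=44x^6-14N_1x^4+(3N_2-N_1^2)x^2-\frac16(N_1^3-3N_1N_2+2N_3),
\end{array}
\end{equation}
and, for $n=4$ with $N_1=N_3=0$,
\begin{equation}\label{e:four}
\Phi=-1024x^8-64N_2x^4+\tfrac18N_2^2-\tfrac14N_4.
\end{equation}

The same argument gives a restriction which includes exceptional bundles.

\begin{proposition}\label{p:spin}
The base of a fat bundle with simply connected fiber is spin if its dimension is divisible by $8$.
\end{proposition}

\begin{proof}
Let $Y'$ be the bundle over $M$ of oriented vertical $2$--planes, and $L$ its tautological bundle. If $\dim F=2$, take one component of it. By Lemma \ref{l:pencil}, $TB$ pulls back to a bundle $W$ with $c_1(W)=-nc_1(L)$. For $n$ even, $w_2(B)$ therefore pulls back to zero. The fiber of $Y'\to B$ is simply connected, so the pull back is injective on $H^2(B,\Z_2)$.
\end{proof}

\subsection{An estimate}

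For larger $n$ we only need to know the size of $\Phi$. Set
$$m_j=\frac4\pi\Big(\frac2\pi\Big)^{2j}(2j)!\,.$$
The classical formula for the Euler numbers reads $E_j=m_j\beta_j$, with $\beta_j=\sum_{l\ge0}(-1)^l(2l+1)^{-2j-1}\in(0,1)$. In particular $m_4>1385$ and $m_6>2702765$.

\begin{lemma}\label{l:est}
Let $n\ge4$ and $x=1$. Let $N_i$ be real numbers with $|N_1|\le n/8$ and $|N_i|\le 2^{-i}n/8$ for $i\geq2$. Then $|\Phi|>m_n/50$.
\end{lemma}

\begin{proof}
We have
$$
\frac{(-1)^js_j}{n\,m_j}=\beta_j+\sum_{i=1}^j(-1)^i\frac{N_i}{n}\,\frac{(\pi/2)^{2i}}{(2i)!}\,\beta_{j-i}.
$$
The sum has absolute value at most
$$\frac{\pi^2}{64}+\frac18\sum_{i\ge2}\frac{(\pi^2/8)^i}{(2i)!}<0.165.$$
Since $\beta_n>0.999$, it follows that
$$|s_n|/n>0.83\,m_n,\qquad |s_j|/j\le b_j:=1.17\,n\,m_j/j .$$
Here $1.2n<b_1<1.21n$ and $b_j/b_{j-1}=\frac8{\pi^2}(j-1)(2j-1)$. The sequence $b_j$ is thus log convex, and a product of $l+1$ of its terms with indices adding up to $j$ is at most $b_1^lb_{j-l}$.

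Now expand the exponential in $\Phi=\sum_{j\le n}c_j$. Apart from $1$ and $-s_n/n$, the terms add up in absolute value to at most
$$
\sum_{r=1}^{n-1}\sum_{l=0}^rT_{r,l},\qquad T_{r,l}=\binom{n-r-1+l}{l}\frac{b_1^l\,b_{n-r}}{(l+1)!}.
$$
Indeed, $T_{r,l}$ bounds the products of $l+1$ factors in $c_{n-r+l}$. The formula for $b_j/b_{j-1}$ gives
$$
\frac{T_{r,r}}{b_n}\le\frac1{r!\,(r+1)!}\prod_{i=0}^{r-1}\frac{3n}{2(2n-2i-1)}.
$$
As $n\ge\max(4,i+2)$, the factors are at most $6/7$ for $i=0$, $6/5$ for $i=1$, and $(i+2)/2$ for $i\ge2$. So $T_{r,r}/b_n$ is at most $3/7$, $3/35$, $1/70$ for $r=1,2,3$. From then on the bound decreases by the factor $1/(2r+2)$ in passing from $r$ to $r+1$. Furthermore,
$$\frac{T_{r,l-1}}{T_{r,l}}=\frac{l(l+1)}{(n-r-1+l)\,b_1}<1.$$
Hence $\sum_lT_{r,l}/T_{r,r}$ is at most $1.14$ for $r=1$, at most $1.51$ for $r=2$, and at most $r+1$ in general. The double sum is therefore at most
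$$\Big(\frac37\cdot1.14+\frac3{35}\cdot1.51+\frac4{70}\cdot\frac1{1-5/32}\Big)b_n<0.69\,b_n.$$
We conclude that $|\Phi|>(0.83-0.69\cdot1.17)\,m_n-1>m_n/50$.
\end{proof}

If the rational Pontrjagin classes of $B$ vanish, then $\Phi=a_nx^{2n}$ for a constant $a_n$. By \eqref{e:low} and Lemma \ref{l:est},
\begin{equation}\label{e:an}
a_1=2,\qquad a_2=0,\qquad a_3=44,\qquad |a_n|>m_n/50\ \text{ for }n\ge4.
\end{equation}

\section{An obstruction in $K$-theory}

In this section $B$ is simply connected and has only even dimensional cells. The graded ring of $K(B)$ for the skeleton filtration is then $H^*(B,\Z)$. So each nonzero $a\in K(B)$ has a \emph{leading term} $a_0\in H^*(B,\Z)$. Given an invariant plane with character $\alpha$, consider the ideal
$$I=\{a\in K(B):\ \pi^*a\in(1+L_\alpha)K(Y)\}.$$

\begin{proposition}\label{p:K}
The ideal $I$ contains $TB\otimes\C$ and a power of $2$, and it contains $2$ if $\alpha=0$. It is preserved by the Adams operation $\psi^3$. For $0\neq a\in I$ we have:
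\begin{enumerate}
\item[a)] $a_0$ is divisible by $2$;
\item[b)] if $a_0$ is not divisible by $4$, then $\alpha=0$ or $\alpha$ is a root of an ideal $\su(2)\subset\fg$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claims follow from Theorem \ref{t:obs} a), the nilpotency of $L_\alpha-1$, and the fact that $1+L_\alpha$ divides $1+L_\alpha^3$.

Filter $K(Y)$ by the preimages of the skeleta of $B$. All cells of $B$ and of $G/T$ are even dimensional, so the associated graded group is $H^*(B,\Z)\otimes K(G/T)$. On it $1+L_\alpha$ acts as multiplication by $1+L_0$, where $L_0$ is the restriction of $L_\alpha$ to the fiber. This action is injective, since the group is torsion free and $L_0-1$ is nilpotent.

Thus $\pi^*a=(1+L_\alpha)b$ implies $a_0\otimes1=(1+L_0)b_0$, where $b_0$ is the leading term of $b$. If $a_0$ is $d$ times a primitive class, we obtain
$$d/(1+L_0)\in K(G/T).$$
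Taking ranks proves a).

Suppose $d\equiv2$ mod $4$. Since $1+L_0$ also divides a power of $2$, we get $2/(1+L_0)\in K(G/T)$. Each root $\gamma$ determines a $2$--sphere in $G/T$ on which $L_0=1\pm\alpha(\gamma^\vee)\xi$, where $\xi$ generates $\widetilde K(\Sp^2)$. There
$$2/(1+L_0)=1\mp\tfrac12\alpha(\gamma^\vee)\xi,$$
so $\alpha(\gamma^\vee)$ is even for all $\gamma$. The only roots with this property are the long roots of ideals $\fsp(k)$, $k\ge1$.

For such a root, $L_0$ is the pull back of $(1+\xi)^{\pm2}$ under a projection $G/T\to\CP^{2k-1}$, where now $1+\xi$ is the Hopf bundle. The group $K(\CP^{2k-1})$ is a direct summand of $K(G/T)$. But
$$\frac2{1+(1+\xi)^2}=1-\xi+\tfrac12\xi^2+\cdots$$
is not integral if $k\ge2$. Hence $k=1$.
\end{proof}

In particular, suppose that the ideal generated by $TB\otimes\C$ and its iterated images under $\psi^3$ contains an element whose leading term is not divisible by $2$. Then all fat bundles over $B$ are exceptional, whatever their fiber and structure group.

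\section{Projective spaces and flag manifolds}

We now prove Theorem \ref{t:class}. For all of its bases $H^*(Y,\Z)$ is torsion free and contains $H^*(B,\Z)$ as a direct summand. Odd integers are invertible modulo $I$. We denote the $2$--adic valuation by $\nu$.

\subsection{$B=\CP^m$}

We may assume $m=2n$ with $n\geq2$. Let $\eta$ be the Hopf bundle and $t=\eta+\eta^{-1}-2$. The leading term of $t^n$ generates the top cohomology, and
$$TB\otimes\C=(2n+1)t+4n,\qquad \psi^3t-t=t(t+2)(t+4).$$
Modulo $I$ we thus have $t\equiv-4n/(2n+1)$ and $t(t+2)(t+4)\equiv0$. Hence $2^c\in I$ for $c=5+\nu(n(n+1))$.

If $n\neq3$, then $n(2+\nu(n))\ge c$. So $t^n\in I$, contradicting Proposition \ref{p:K} a).

If $n=3$, then $\dim F\le3$ by \eqref{e:rh}, so all simple ideals of $\fg$ are isomorphic to $\su(2)$. Thus $\alpha^2$ is zero or the first Pontrjagin class of a rank $3$ bundle over $B$. In either case $\alpha^2=rh^2$, where $r\in\Z$ and $h$ generates $H^2(B,\Z)$. Since $N_i=\frac72h^{2i}$ for $i\geq1$ and $\chi(B)=7$, Theorem \ref{t:obs} b) and \eqref{e:low} give
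$$11r^3-49r^2-7r-35=\pm112.$$
Neither equation has an integer solution.

\subsection{$B=\HP^n$}

Let $A=2+t$ be the tautological bundle, of complex rank $2$. Then $K(B)=\Z[t]/(t^{n+1})$, and with $a=2n+2$,
$$TB\otimes\C=A(a-A),\qquad\psi^3A=A(A^2-3).$$
Modulo $2$ we have $TB\otimes\C\equiv t^2$. A Cartan plane would therefore give $t^2\in I$, which is impossible. So every invariant plane is a root space.

We claim that $\alpha$ is a root of an ideal $\su(2)$. For $n=3$ this follows from \eqref{e:rh}. Let $n\geq4$. Modulo $I$ we have $A^2\equiv aA$, and hence
$$0\equiv\psi^3(TB\otimes\C)\equiv A\,(a^2-3)\,a\,(4-a^2).$$
So $2^cA\in I$ for $c=3+\nu(n(n+1)(n+2))$. Since $n(1+\nu(n))\ge c$, we get
$$2t^n=At^n\equiv(2n)^nA\equiv0.$$
The claim now follows from Proposition \ref{p:K} b).

By Lemma \ref{l:su2}, $SU(2)$ acts transitively on $F$, and the universal cover of $G$ is $SU(2)$ or $SU(2)\times\R$. As $B$ is $3$--connected, $M=P'\times_{SU(2)}F$ for an $SU(2)$--principal bundle $P'$. Write $c_2(P')=k\,c_2(A)$. It remains to show that $k=1$.

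If $\pm\tau$ are the Chern roots of $A$, then
$$x^2=k\tau^2,\qquad N_i=(n+1-2^{2i-1})\tau^{2i}\ \ (i\ge1),\qquad\chi(B)=n+1.$$
By \eqref{e:nonzero}, $k\ne0$. For $n=3$, Theorem \ref{t:obs} b) reads
$$44k^3-28k^2-16k+4=\pm4.$$
The first equation is $k(k-1)(11k+4)=0$, and the second has no integer solution. So $k=1$.

Let $n\geq4$. An $SU(2)$ bundle over $\HP^2$ satisfies $k(k-1)\equiv0$ mod $24$; see \cite{fg}. So if $k\ne1$, then $|k|\geq8$. The numbers $(n+1-2^{2i-1})k^{-i}$ then satisfy the hypothesis of Lemma \ref{l:est}. By homogeneity, the coefficient of $\tau^{2n}$ in $\Phi$ exceeds $8^nm_n/50>n+1$ in absolute value, a contradiction.

Thus $k=1$. The classifying map of $P'$ deforms to a map $\HP^n\to\HP^n$ which is an isomorphism in cohomology, hence a homotopy equivalence. This proves b).

\subsection{$B=\OP^2$}

By \cite{bh}, $p(TB)=1+6u+39u^2$ for a generator $u$ of $H^8(B,\Z)$, and $\chi(B)=3$. Hence $N_2=-6u$ and $N_4=-42u^2$. By \eqref{e:four},
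$$-4\alpha^8+24u\alpha^4+15u^2=\pm3u^2.$$
The minus sign would make $9u^2$ divisible by $2$ in $H^{16}(Y,\Z)$. Therefore
\begin{equation}\label{e:cayley}
\alpha^8-6u\alpha^4-3u^2=0.
\end{equation}

In particular there is no Cartan plane. So $F$ is one of the positively curved spaces in the proof of Lemma \ref{l:plane}, it is not exceptional, and $\dim F\le8$. Let $\fa$ be the simple ideal of which $\alpha$ is a root. Then either $(\fg,\fh)=(\so(9),\so(8))$, or $\fa$ is one of
\begin{equation}\label{e:list}
\su(2),\ \ \su(3),\ \ \su(4),\ \ \su(5),\ \ \fsp(2),\ \ \fsp(3),\ \ \so(7),\ \ \fg_2.
\end{equation}

Let $S$ be the ring of rational polynomials on $\ft$, and $S_0$ the subring invariant under the Weyl group. Then $H^*(Y,\Q)=H^*(B,\Q)\otimes_{S_0}S$. The basic invariants of degree $4$ and $8$ are sent to rational multiples of $u$ and $u^2$, and all others to zero. The same assignment defines a homomorphism $S_0\to\Q[u]$. Since \eqref{e:cayley} has lower degree than $u^3$, it already holds in $\Q[u]\otimes_{S_0}S$.

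Set $u=1$, and choose $\xi\in\ft\otimes\C$ at which the basic invariants take the resulting values. Then
$$\alpha(\xi)^4=3\pm2\sqrt3.$$
On the other hand, the algebras in \eqref{e:list} have no basic invariant of degree $8$. For $\su(2)$, $\su(3)$ and $\fg_2$ there is none of degree $4$ either, so $\alpha(\xi)=0$. For the others, the eigenvalues of the $\fa$--component of $\xi$ in the standard representation lie in $\{0,\pm b,\pm ib\}$ with $b^4\in\Q$. So $\alpha(\xi)^4\in\Q(i)$. This excludes \eqref{e:list}.

Thus $F$ is $\Sp^8$ or $\RP^8$, and $\alpha$ is a short root of $\so(9)$. The Pontrjagin classes of the associated rank $9$ bundle satisfy $\alpha^8+p_2\alpha^4+p_4=0$. Since $1$ and $\alpha^4$ are independent over $H^*(B,\Q)$, comparison with \eqref{e:cayley} gives
$$p_2=-6u,\qquad p_4=-3u^2.$$
This applies in particular to the fat bundle $W^{24}\to\OP^2$, which proves c).

\subsection{$B=W^{12}$ and $B=W^{24}$}

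These manifolds are isoparametric hypersurfaces of spheres, so their Pontrjagin classes vanish. Both have $\chi=6$. If $w$ generates the top cohomology, Theorem \ref{t:obs} b) gives
$$a_n\alpha^{2n}=\pm6\cdot4^n\,\pi^*w.$$
The class $\pi^*w$ is primitive, so $6\cdot4^n/a_n$ must be a nonzero integer. By \eqref{e:an} this fails for $n=3$, where $a_3=44$. It also fails for $n=6$, where $|a_6|>54000>6\cdot4^6$. This completes the proof of Theorem \ref{t:class}. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{c:even}:}
The submersion is fat and its fibers are even dimensional, so it is not exceptional. By Theorem \ref{t:class} the base is $\HP^n$ or $\OP^2$. These are $2$--connected, so the fiber is simply connected, and hence is $\Sp^2$ or $\Sp^8$. In the first case $M$ is the pull back of $\CP^{2n+1}\to\HP^n$ by a homotopy equivalence. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:flat}:}
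If $G$ is not abelian, $\fh^\perp=\fg$ contains a root space. For its character, Theorem \ref{t:obs} b) gives $a_n\alpha^{2n}=0$. Since $n\neq2$, this contradicts \eqref{e:an} and \eqref{e:nonzero}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:cp}:}
The number $m$ is even, so $\CP^m$ is not spin. By Proposition \ref{p:spin}, $m\equiv2$ mod $4$. Then $\dim F\le3$ by \eqref{e:rh}, and the bundle is exceptional by Theorem \ref{t:class}. \qed

\section{Topological reduction}

Ziller conjectured in \cite{zi} that the structure group of a principal bundle with a fat connection cannot be reduced to a proper subgroup. A stronger form is proposed in \cite[Section 5]{fz}. Both fail over hyperbolic manifolds.

The ingredients are known. The relevant connection is discussed in \cite{fp}, and almost complex structures on hyperbolic $4$--manifolds in \cite{ko}. The relation between reductions of fat $SO(3)$ bundles and almost complex structures is pointed out in \cite{zh}.

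\begin{proposition}
There is a fat $SO(3)$--principal bundle over a closed $4$--manifold whose structure group reduces to $SO(2)$.
\end{proposition}

\begin{proof}
The Davis manifold is closed, hyperbolic and spin, with $b_1=24$, $\chi=26$ and signature zero \cite{rt}. Let $B$ be a connected double cover of it. The Levi-Civita connection on $\Lambda^+B$ is fat, because $\Omega_u$ is a nonzero multiple of the self dual form $u$.

The intersection form of $B$ is even and indefinite, so there is a class $v$ with $v^2=26$. Then $c=2v$ is a lift of $w_2(B)=0$ with $c^2=104=2\chi(B)+3\,{\rm sign}(B)$. By Wu's criterion, $B$ has an almost complex structure inducing the given orientation. Equivalently, $\Lambda^+B$ has a nowhere vanishing section.
\end{proof}

\end{document}
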